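# On a Conditional Rényi Entropy of Several Orders and Its Applications in Guessing and the Listsize Capacity With Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** The listsize capacity with feedback is determined for every discrete memoryless channel and every moment $\rho>0$. The single-letter formula is a version of Gallager's function in which several Rényi orders appear together, each with its own input distribution. It follows from a more general theorem, which gives the optimal exponent of a guessing problem where the guesser has side-information and asks adaptive questions through a noisy channel. For $0<\rho\le1$ the capacity is the minimum of the cutoff rate and a term involving only pairs of inputs.

**Index Terms:** conditional Rényi entropy, cutoff rate, feedback, guessing, listsize capacity, side information

## I. Introduction

A guesser wants to identify a random variable $X$ by trying its possible values one at a time [1]. Arikan [2] showed that, with side-information $Y$, the $\rho$-th moment of the number of trials is governed by Arimoto's conditional Rényi entropy of order $1/(1+\rho)$ [3]. Kuzuoka [4] let the guesser give up with a prescribed probability. He found that, for i.i.d. sources, even a vanishing error probability replaces the Rényi entropy by the Shannon entropy. He compared this with the gap between zero-error and ordinary capacity.

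We study the zero-error side of this gap. After seeing the evidence, the guesser must fix a number of guesses that is certain to suffice, so it must list every value not yet ruled out. Part of the evidence consists of noisy answers to questions that the guesser chooses adaptively.

For uniform $X$, this is coding over a channel $W$ with feedback. The largest rate at which the $\rho$-th moment of the list size can tend to one is the *listsize capacity with feedback*, $C_\ell(\rho)$. Bunte and Lapidoth [5] proved that it is at most the cutoff rate $E_0(\rho)/\rho$, with equality when the zero-error capacity is positive. To our knowledge, its value for a general channel has remained open.

### A. Contributions

Our main result, Theorem 5, is that every discrete memoryless channel satisfies

$$
C_\ell(\rho)=\frac1\rho\,\inf\ \max_{P_1,\dots,P_r}\left\{-\log\sum_b\prod_{j=1}^r\Big[\sum_aP_j(a)W(b|a)^{\alpha_j}\Big]^{\beta_j}\right\}.
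$$

Here $0^0=0$, and the infimum is over $r\le\lceil\rho\rceil+1$, $\alpha_j\in[0,1]$ and $\beta_j>0$ with $\sum_j\beta_j=1+\rho$ and $\sum_j\alpha_j\beta_j=1$. The choice $r=1$ gives the bound of [5]. Corollary 2 evaluates the formula for $\rho\le1$. Example 1 shows that the extreme choices of orders do not suffice.

The formula is a special case of Theorem 4, which gives the optimal guessing exponent for every finite i.i.d. source with side-information and every channel. That theorem also covers a family of costs lying between Arikan's moment and the list size.

### B. Related Work

Without feedback, lists that never exclude the true message were studied by Forney [6], by Ahlswede, Cai and Zhang [7], and by Telatar [8]. The source coding counterpart is task encoding [9]. Arikan and Merhav [10] found the exponent of the ordinary guessing moment over a noisy channel. Exponential averages of Rényi entropies of the posterior, like the quantity $H_s$ below, appear in [11] and [12].

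The closest work is [5], which also gives lower bounds on $C_\ell(\rho)$. Our converse extends its cutoff-rate bound from one group of messages to several. Our final confirmation step uses an output that rules out an input, as in [13] and [5].

Encoding by a tilted posterior goes back to Zigangirov and D'yachkov; see [14]. Stabilizing a maximum by a quadratic penalty is standard in online learning [15]. The form of our answer was suggested by Hopf's formula for convex data [16], and our rounding is a simple chairman assignment [17]. The main new step is a potential that forces the relevant tilts of the posterior onto almost disjoint sets of candidates, so that each can be given its own input distribution.

### C. Paper Organization

Section II defines the information measures. Section III treats guessing and Section IV treats channel coding. Section V lists what remains open. All proofs are in the appendices.

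## II. Conditional Rényi Entropy of Several Orders

All alphabets are finite, logarithms are natural, and $0^0=0$. Let $P_{XY}$ be a distribution on $\mathcal X\times\mathcal Y$ with $P_Y>0$, and let $W$ be a channel from $\mathcal A$ to $\mathcal B$. Fix $\rho>0$ and $\tau\in[0,1/(1+\rho))$. The list problem is the case $\tau=0$.

**Definition 1.** A *split* is a finite family $s=((\alpha_j,\beta_j))_{j=1}^r$ of *parts*, with $\alpha_j\in[\tau,1]$ and $\beta_j>0$, such that

$$
\sum_j\beta_j=1+\rho,\qquad\sum_j\alpha_j\beta_j=1.
$$

Different parts may have the same order $\alpha_j$. Put

$$
F_s=\sum_y\prod_j\Big[\sum_xP_{XY}(x,y)^{\alpha_j}\Big]^{\beta_j},\qquad H_s(X|Y)=\frac1\rho\log F_s,
$$

$$
\Lambda_s=\min_{P_1,\dots,P_r}\sum_b\prod_j\Big[\sum_aP_j(a)W(b|a)^{\alpha_j}\Big]^{\beta_j},\qquad E_s(W)=-\log\Lambda_s.\tag{1}
$$

The $P_j$ are distributions on $\mathcal A$. Taking them all to be the same point mass shows that $E_s(W)\in[0,\infty]$.

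Two splits are extreme.

- The split $s_{\rm A}$ has the single part $(1/(1+\rho),1+\rho)$. It gives Arimoto's entropy $H_{1/(1+\rho)}(X|Y)$ and Gallager's function $E_0(\rho)$, maximized over the input distribution [18].
- The split $s_{\rm H}$ has one part of order $\tau$ and mass $\rho/(1-\tau)$, and one part of order $1$. For $\tau=0$, $F_{s_{\rm H}}$ is the $\rho$-th moment of the support size of $P_{X|Y}(\cdot|Y)$.

The function $f_y(\alpha)=\log\sum_xP_{XY}(x,y)^\alpha$ is convex. Jensen's inequality and comparison with the chord therefore give

$$
0\le H_{s_{\rm A}}(X|Y)\le H_s(X|Y)\le H_{s_{\rm H}}(X|Y)\le\log|\mathcal X|.\tag{2}
$$

Spreading the orders increases the source term. It also lets the channel term use several input distributions. Our coding theorems involve the balance of these effects:

$$
\Theta(\kappa)=\sup_s\big[\kappa\rho H_s(X|Y)-E_s(W)\big],\qquad\kappa>0.\tag{3}
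$$

Also define, with $p$ ranging over probability vectors of length $r$,

$$
D_r(W)=\inf_p\ \max_{a_1,\dots,a_r}\Big\{-\log\sum_b\prod_{j=1}^rW(b|a_j)^{p_j}\Big\}.
$$

The first theorem shows that these optimizations are finite-dimensional.

**Theorem 1.**

(a) In (3), it suffices to consider splits with at most $\rho+4$ parts.

(b) If $\tau=0$, then

$$
\inf_sE_s(W)=\min\Big\{\inf_{s:\,r\le\lceil\rho\rceil}E_s(W),\ D_{\lceil\rho\rceil+1}(W)\Big\}.
$$

The last term is the infimum of $E_s(W)$ over a family of splits with $\lceil\rho\rceil+1$ parts.

Theorem 1 is proved in Appendix A.

## III. Guessing

Let $(X^k,Y^k)$ be i.i.d. with law $P_{XY}$. The guesser knows $Y^k$ and asks $n$ questions. The $t$-th question is a map $\mathcal X^k\to\mathcal A$, chosen as a function of $Y^k$ and the earlier answers $B^{t-1}$. Its value at $X^k$ is sent through $W$, and the guesser receives $B_t$.

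Let $N$ be the exponential of the order-$\tau$ Rényi entropy of the final posterior of $X^k$. We study

$$
L(k,n)=\min\mathbb E[N^\rho],
$$

where the minimum is over questioning strategies.

For $\tau=0$, $N$ is the number of sequences with positive posterior probability. For $\tau>0$, put $\lambda=1/\tau-1>\rho$, and let $G$ be the number of guesses made in decreasing order of posterior probability. Arikan's bounds [2] give

$$
\frac{N}{1+k\log|\mathcal X|}\le\mathbb E[G^\lambda\mid Y^k,B^n]^{1/\lambda}\le N.
$$

Thus $\tau$ specifies how strongly the guesser protects itself against a long search.

**Theorem 2.** Suppose that $H(X|Y)>0$. For every split $s$ with $r$ parts there is $c>0$ such that, for all $k\ge r$ and $n\ge1$,

$$
L(k,n)\ge c\exp\{k\rho H_s(X|Y)-nE_s(W)\}.
$$

**Theorem 3.** For every $\gamma>e^{\Theta(1)}$ there is a constant $K$ such that, for all $k$,

$$
L(k,k)\le K\sum_{i=0}^k\gamma^i.
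$$

If $\tau=0$ and $\gamma<1$, there are also constants $K'$, $\sigma<1$ and an integer $N_0$ such that, for all $k$ and $t$,

$$
L\big(k,\,k+(N_0+1)t\big)\le1+K'\sigma^t.
$$

Theorems 2 and 3 are proved in Appendices B and C.

*Remark 1.* The strategy for the first bound is sequential. Its $i$-th question concerns only $X^{i-1}$ and does not depend on $k$. Hence the cost stays bounded uniformly in time when $\Theta(1)<0$.

The two bounds determine the exponent.

**Theorem 4.** If $k_n/n\to\kappa\in(0,\infty)$, then

$$
\lim_{n\to\infty}\frac1n\log L(k_n,n)=\max\{0,\Theta(\kappa)\}.
$$

If $\tau=0$ and $\Theta(\kappa)<0$, then $L(k_n,n)\to1$.

Theorem 4 is proved in Appendix D. To describe special cases, put

$$
q=\max_{a,a'}\sum_{b:\,W(b|a')=0}W(b|a),\qquad Q=-\log(1-q).
$$

Thus $q=1$ exactly when the zero-error capacity is positive, and $q=0$ exactly when all rows of $W$ have the same support.

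**Corollary 1.** If $q=1$, then $\Theta(\kappa)=\kappa\rho H_{1/(1+\rho)}(X|Y)-E_0(\rho)$. If $q=0$ and $\tau=0$, then $\Theta(\kappa)=\kappa\rho H_{s_{\rm H}}(X|Y)$.

The first expression has the form found in [10] for ordinary guessing. In general, the channel affects which entropy between the two extremes in (2) describes the source.

## IV. Channel Coding

Let $\tau=0$. A feedback code sends one of $M$ equiprobable messages. Each channel input is a function of the message and the past outputs. Let $N$ be the number of messages that could have produced the received sequence.

**Definition 2** ([5]). A rate $R$ is *achievable* if there are feedback codes of length $n$, with $M=\lceil e^{nR}\rceil$, for which $\mathbb E[N^\rho]\to1$. The supremum of achievable rates is $C_\ell(\rho)$.

**Theorem 5.** For every discrete memoryless channel and every $\rho>0$,

$$
C_\ell(\rho)=\frac1\rho\inf_sE_s(W).
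$$

Splits with at most $\lceil\rho\rceil+1$ parts suffice.

Theorem 5 is proved in Appendix D.

**Corollary 2.**

(a) For $0<\rho\le1$, $\ \rho C_\ell(\rho)=\min\{E_0(\rho),D_2(W)\}$.

(b) For $0<\rho\le1$ and a binary input alphabet, $\ \rho C_\ell(\rho)=\min\{E_0(\rho),Q\}$.

(c) For every $\rho>0$, $\ \min\{E_0(\rho),Q/2\}\le\rho C_\ell(\rho)\le E_0(\rho)$.

The equality case of [5] is (c) with $Q=\infty$. Since $E_0(\rho)\to0$ as $\rho\to0$, part (c) also shows that a single output capable of ruling out an input makes $C_\ell(\rho)$ equal to the cutoff rate for all sufficiently small $\rho$.

For $\rho=1$, the two extreme splits give the upper bounds $E_0(1)$ and $Q$. Both can be far from the truth.

**Example 1.** Let $\mathcal A=\mathcal B=\{1,\dots,d\}$ with $d\ge4$. Put $W(1|2)=0$, $W(2|1)=d^{-1}$, and $W(b|a)=d^{-2}$ for every other pair with $b\ne a$. The diagonal entries complete the rows. Then

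$$
\min\{E_0(1),Q\}\ge\log d-\log9,\qquad C_\ell(1)\le\tfrac23\log d+\log2.
$$

The corollaries and the example are verified in Appendix E.

## V. Concluding Remarks

We have determined the listsize capacity with feedback for all discrete memoryless channels, together with the corresponding guessing exponent for sources with side-information.

The constants in Theorem 3 come from a compactness argument, so the proof gives no useful estimate at short blocklengths. We also do not know whether the bounds on the number of parts can be reduced for large $\rho$.

Our questions may depend on $Y^k$ and on all earlier answers. The results therefore do not settle the listsize capacity without feedback, or the one-way problem with decoder-only side-information raised in [4].

## Appendix A: Proof of Theorem 1

Write $p_j=\alpha_j\beta_j$. If $\beta_j\le1$, the objective in (1) is concave in $P_j$. We may then take $P_j$ to be a point mass at some $a_j$, and its factor becomes $W(b|a_j)^{p_j}$. Consequently, $\Lambda_s$ depends on a part with $\beta_j\le1$ only through $p_j$.

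**(a)** Call a part *fractional* if $\beta_j<1$ and $\tau<\alpha_j<1$. Suppose that two parts are fractional. Keep their values $p_j$ fixed and transfer $\beta$-mass between them, subject to $\beta_j\le1$ and $\tau\le p_j/\beta_j\le1$. This does not change $\Lambda_s$.

The function $\beta\mapsto\beta f_y(p/\beta)$ is convex, so $F_s$ is convex in the amount transferred. At one endpoint of the permitted interval, $F_s$ is at least its original value, and one of the two parts is no longer fractional. Repeat until at most one fractional part remains.

Now merge all parts of order $\tau$, and all parts of order $1$, by adding their masses. This preserves $F_s$. It cannot decrease $\Lambda_s$, since it forces the merged parts to use the same input distribution. All but at most three of the resulting parts have mass at least one. Hence there are at most $\rho+4$ parts.

**(b)** Put $r_0=\lceil\rho\rceil+1$. For a probability vector $p$, let

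$$
Z(p)=\min_{(a_j)}\sum_b\prod_jW(b|a_j)^{p_j}.
$$

Restricting (1) to point masses gives $\Lambda_s\le Z(p)$. Merging entries of $p$ cannot decrease $Z(p)$. Thus every split with at least $r_0$ parts has $E_s(W)\ge D_{r_0}(W)$.

Conversely, given $p$ of length $r_0$, set

$$
\beta_j=p_j+\frac{\rho(1-p_j)}{r_0-1},\qquad\alpha_j=p_j/\beta_j.
$$

This is a split with every $\beta_j\le1$, so $\Lambda_s=Z(p)$. ∎

## Appendix B: Proof of Theorem 2

We first introduce notation that is also used later. A *weight vector* $w$ is a nonnegative vector on a finite set of candidates. For $w\ne0$, define

$$
S(w)=\sum_mw_m,\qquad\psi_w(\alpha)=\log\sum_mw_m^\alpha,\qquad\log N(w)=\frac{\psi_w(\tau)-\tau\psi_w(1)}{1-\tau}.
$$

Set $S(0)=N(0)=0$. By convexity of $\psi_w$,

$$
\psi_w(\alpha)\le\alpha\log S(w)+(1-\alpha)\log N(w),\qquad\tau\le\alpha\le1,\tag{4}
$$

with equality at both endpoints. A question $a(\cdot)$ with answer $b$ changes $w$ into $w^b$, where $w^b_m=w_mW(b|a(m))$.

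For a history $(y^k,b^n)$, let $w_{x^k}$ be the joint probability of $x^k$ and that history. Then

$$
\mathbb E[N^\rho]=\sum_{y^k,b^n}S(w)N(w)^\rho.\tag{5}
$$

Take disjoint sets of candidates $\mathcal G_1,\dots,\mathcal G_r$, and put

$$
\Phi(w)=\prod_j\Big[\sum_{m\in\mathcal G_j}w_m^{\alpha_j}\Big]^{\beta_j}.
$$

By (4), $\Phi(w)\le S(w)N(w)^\rho$. Moreover, every question satisfies

$$
\sum_b\Phi(w^b)\ge\Lambda_s\Phi(w).\tag{6}
$$

Indeed, when $\Phi(w)>0$, apply (1) with $P_j(a)$ proportional to the sum of $w_m^{\alpha_j}$ over those $m\in\mathcal G_j$ with $a(m)=a$.

Since $H(X|Y)>0$, there are $y_0$ and $x_0\ne x_1$ for which $P_{XY}(x_0,y_0)$ and $P_{XY}(x_1,y_0)$ are positive. Retain in (5) only those $y^k$ whose first $r$ symbols equal $y_0$. Let $\mathcal G_j$ consist of the sequences that have $x_1$ in position $j$ and $x_0$ in the other positions among the first $r$.

Before any question is asked, the sum of $\Phi$ over the retained $y^k$ is

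$$
P_{XY}(x_1,y_0)\,P_{XY}(x_0,y_0)^{r-1}F_s^{\,k-r}.
$$

Applying (6) $n$ times proves the theorem. ∎

## Appendix C: Proof of Theorem 3

Subsection A constructs a potential, and Subsection B uses it to prove the theorem.

### A. Lemmas

Put $\Gamma=e^{\Theta(1)}=\sup_sF_s\Lambda_s$ and $I=[\tau,1]$. Let $\mathcal M$ be the weakly compact convex set of nonnegative Borel measures $\mu$ on $I$ satisfying

$$
\mu(I)=1+\rho,\qquad\int\alpha\,d\mu=1.
$$

A *rule* is a continuous map $\alpha\mapsto P(\cdot|\alpha)$ from $I$ to distributions on $\mathcal A$ that equals a fixed point mass on a neighborhood of $1$. For a rule and $\epsilon\in(0,1)$, put

$$
g_b(\alpha)=\log\Big[\epsilon+\sum_aP(a|\alpha)W(b|a)^\alpha\Big].
$$

The functions $f_y$ and $g_b$ are continuous on $I$.

**Lemma 1.** For every $\gamma_0>\Gamma$ there are $\epsilon\in(0,1)$ and finitely many rules such that, for each $\mu\in\mathcal M$, one of these rules satisfies

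$$
\sum_{y,b}\exp\int(f_y+g_b)\,d\mu<\gamma_0.\tag{7}
$$

*Proof.* The left side is continuous in $\mu$ and increasing in $\epsilon$. By compactness, it suffices to find a rule and an $\epsilon$ for each fixed $\mu$.

Cut $I$ into intervals of length at most $\delta<1$, at interior points that are not atoms of $\mu$. For each interval of positive measure, let $\beta_j$ be its measure and $\alpha_j$ its mean. These numbers form a split $s$. Choose distributions $P_j$ attaining $\Lambda_s$, and assign arbitrary point masses to the intervals of measure zero.

Suppose that the interval containing $1$ has positive measure, and give it index $r$. Then $\beta_r\le1/(1-\delta)$. Write $z_b=\sum_aP_r(a)W(b|a)^{\alpha_r}\in[0,1]$. We have

$$
\sum_aP_r(a)W(b|a)^{\alpha_r\beta_r}\le z_b^{\beta_r}+\frac{\delta}{1-\delta}.
$$

For $\beta_r\le1$ this follows from Jensen's inequality. For $\beta_r>1$, the left side is at most $z_b\le z_b^{\beta_r}+\beta_r-1$. All other factors in (1) are at most one. Hence $P_r$ can be replaced by a point mass while increasing the objective by at most $|\mathcal B|\delta/(1-\delta)$.

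Use the resulting distributions to define a step function $P(\cdot|\alpha)$. Let $d_0$ be the largest value of $|\log z|$ over the positive entries $z$ of $P_{XY}$ and $W$. On the $j$-th interval, every entry satisfies $z^\alpha\le e^{d_0\delta}z^{\alpha_j}$. As $\epsilon\downarrow0$, the limit of the left side of (7) is therefore at most

$$
e^{2(1+\rho)d_0\delta}\,F_s\Big(\Lambda_s+\frac{|\mathcal B|\delta}{1-\delta}\Big).
$$

Since $F_s\Lambda_s\le\Gamma$ and $F_s\le|\mathcal X|^\rho$, this is below $\gamma_0$ for small $\delta$. Fix such a $\delta$, and then a sufficiently small $\epsilon$.

Finally, interpolate the step function linearly in small neighborhoods of the cut points. The cut points have measure zero, and $\log\epsilon\le g_b\le\log2$. By dominated convergence, (7) still holds when the neighborhoods are small enough. ∎

Write $w\otimes y$ for the vector with entries $w_mP_{XY}(x,y)$, indexed by pairs $(m,x)$. Thus $\psi_{w\otimes y}=\psi_w+f_y$.

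**Lemma 2.** For every $\gamma>\Gamma$ there are a constant $K_0$, an integer $N_0$ and a function $\Psi$ on weight vectors with the following properties.

(i) $\Psi(w)\le S(w)N(w)^\rho\le K_0\Psi(w)$.

(ii) $\Psi(w\otimes y)\ge P_Y(y)\Psi(w)$.

(iii) If $N(w)\ge N_0$, some question satisfies

$$
\sum_{b,y}\Psi(w^b\otimes y)\le\gamma\Psi(w).
$$

The constants do not depend on the number of candidates.

*Proof.*

**Step 1: Constants.** Choose $\gamma_0\in(\Gamma,\gamma)$, and take $\epsilon$ and the rules from Lemma 1. Let $\mathcal H$ be the finite set of functions $f_y+g_b$ arising from these rules, and let $B=\max_{h\in\mathcal H}\|h\|_\infty$.

Choose $\eta>0$, with $1-2\eta>\tau$, so that each rule is a fixed point mass on $[1-2\eta,1]$. Choose $\zeta\in(0,\eta]$ so that every rule satisfies

$$
\|P(\cdot|\alpha)-P(\cdot|\alpha')\|_1\le\epsilon/3\quad\text{whenever }|\alpha-\alpha'|\le\zeta.\tag{8}
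$$

Choose $K_1>0$ with $\gamma_0e^{1/(4K_1)}\le\gamma$, and put

$$
T=\log(1/\epsilon)+4K_1(1+\rho)B^2|\mathcal H|.
$$

Then choose $K_2$, and after it $N_0$, so large that

$$
4e^{T-K_2\zeta^2}\le\epsilon/3,\qquad|\mathcal A|^2e^{K_2+T}N_0^{-\eta}\le\epsilon/3.\tag{9}
$$

**Step 2: The potential.** Set $\Psi(0)=0$. For $w\ne0$, define $\log\Psi(w)=\max_{\mu\in\mathcal M}J_w(\mu)$, where

$$
J_w(\mu)=\int\big[\psi_w(\alpha)-K_2\alpha^2\big]d\mu-K_1\sum_{h\in\mathcal H}\Big(\int h\,d\mu\Big)^2.
$$

The first inequality in (i) follows from (4). For the second, take the measure corresponding to $s_{\rm H}$. It gives equality in the integral of (4), and the two penalties are bounded independently of $w$. Property (ii) follows from $f_y(\alpha)\ge\alpha\log P_Y(y)$ and $\int\alpha\,d\mu=1$.

For (iii), fix $w$ with $N(w)\ge N_0$. Let $\mu^*$ maximize $J_w$, and write $\bar h=\int h\,d\mu^*$. By first-order optimality, $\mu^*$ maximizes $\int\phi\,d\mu$ over $\mathcal M$, where

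$$
\phi(\alpha)=\psi_w(\alpha)-K_2\alpha^2-2K_1\sum_{h\in\mathcal H}\bar h\,h(\alpha).
$$

This maximum is $1+\rho$ times the value of the least concave majorant of $\phi$ at $1/(1+\rho)$. That point is interior to $I$, so the majorant has a supporting line $c_0+c_1\alpha$ there. Consequently,

$$
\Delta(\alpha):=c_0+c_1\alpha-\phi(\alpha)\ge0,\qquad\int\Delta\,d\mu^*=0.
$$

Expanding the squares gives, for every $\mu\in\mathcal M$,

$$
J_w(\mu)=\log\Psi(w)-\int\Delta\,d\mu-K_1\sum_{h\in\mathcal H}\Big(\int h\,d\mu-\bar h\Big)^2.\tag{10}
$$

Call $\alpha$ *active* if $\Delta(\alpha)\le\log(1/\epsilon)$. Since $|\bar h|\le(1+\rho)B$, every active $\alpha$ and every $\alpha'\in I$ satisfy

$$
\psi_w(\alpha')-\psi_w(\alpha)\le c_1(\alpha'-\alpha)+K_2(\alpha'^2-\alpha^2)+T.\tag{11}
$$

**Step 3: Separation of the tilts.** Ignore candidates of weight zero, and order the others so that $w_1\ge w_2\ge\cdots$. Define the tilted distribution

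$$
\pi_\alpha(m)=w_m^\alpha e^{-\psi_w(\alpha)}.
$$

Assign to candidate $m$ the point $\hat\alpha_m$ of $I$ nearest to $(\log w_m-c_1)/(2K_2)$. We claim that every active $\alpha$ satisfies

$$
\pi_\alpha\{m:|\hat\alpha_m-\alpha|>\zeta\}\le2e^{T-K_2\zeta^2}.\tag{12}
$$

If $\hat\alpha_m>\alpha+\zeta$, then $\alpha+\zeta\in I$ and $\log w_m>c_1+2K_2(\alpha+\zeta)$. By Markov's inequality and (11), this event has probability at most

$$
\exp\{\psi_w(\alpha+\zeta)-\psi_w(\alpha)-\zeta c_1-2K_2\zeta(\alpha+\zeta)\}\le e^{T-K_2\zeta^2}.
$$

The same argument with $\alpha-\zeta$ bounds the other tail. This proves (12).

Next, average (11) over $\alpha'\in\{\tau,1\}$, with weights whose mean is $\alpha$. The result is

$$
\alpha\log S(w)+(1-\alpha)\log N(w)-\psi_w(\alpha)\le K_2+T.
$$

Since $w_1\le S(w)$, every active $\alpha\le1-\eta$ satisfies

$$
\pi_\alpha(1)\le e^{K_2+T}N_0^{-\eta}.\tag{13}
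$$

**Step 4: The question.** Take a rule satisfying (7) at $\mu^*$, and let $a^*$ be its input on $[1-2\eta,1]$. Starting from $d^{(0)}=0$, let $a(m)$ maximize $d^{(m-1)}(a)+P(a|\hat\alpha_m)$, and set

$$
d^{(m)}(a)=d^{(m-1)}(a)+P(a|\hat\alpha_m)-\mathbf 1\{a=a(m)\}.
$$

The numbers being maximized sum to one, so their maximum is positive. By induction, the entries of $d^{(m)}$ exceed $-1$ and sum to zero. Hence $|d^{(m)}(a)|\le|\mathcal A|$. The candidates with $\hat\alpha_m\ge1-2\eta$ come first, and they all receive $a^*$.

Let $\hat P_\alpha$ be the law of $a(m)$ under $\pi_\alpha$. We show that

$$
\|\hat P_\alpha-P(\cdot|\alpha)\|_1\le\epsilon\quad\text{for every active }\alpha.\tag{14}
$$

If $\alpha>1-\eta$, then $P(\cdot|\alpha)$ is the point mass at $a^*$. Every candidate with $|\hat\alpha_m-\alpha|\le\zeta$ receives $a^*$. Thus (14) follows from (12) and (9).

If $\alpha\le1-\eta$, use the fact that $\pi_\alpha(m)$ is nonincreasing in $m$. Summation by parts gives

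$$
\Big\|\hat P_\alpha-\sum_m\pi_\alpha(m)P(\cdot|\hat\alpha_m)\Big\|_1\le|\mathcal A|^2\pi_\alpha(1)\le\epsilon/3,
$$

where the last step uses (13) and (9). By (8), (12) and (9), the mixture in this display is within $2\epsilon/3$ of $P(\cdot|\alpha)$. This proves (14).

**Step 5: The change in potential.** Consider an answer $b$ with $w^b\ne0$. For every $\alpha\in I$,

$$
e^{\psi_{w^b}(\alpha)-\psi_w(\alpha)}=\sum_a\hat P_\alpha(a)W(b|a)^\alpha\le e^{g_b(\alpha)+\Delta(\alpha)}.\tag{15}
$$

For active $\alpha$, this follows from (14). For any other $\alpha$, the sum is at most one, whereas $e^{g_b(\alpha)+\Delta(\alpha)}\ge\epsilon e^{\Delta(\alpha)}>1$.

Put $h=f_y+g_b\in\mathcal H$. By (15) and (10), every $\mu\in\mathcal M$ satisfies

$$
\begin{aligned}
J_{w^b\otimes y}(\mu)&\le J_w(\mu)+\int(h+\Delta)\,d\mu\\
&\le\log\Psi(w)+\int h\,d\mu-K_1\Big(\int h\,d\mu-\bar h\Big)^2\\
&\le\log\Psi(w)+\bar h+\frac1{4K_1}.
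\end{aligned}
$$

Maximize over $\mu$, exponentiate, and sum over $b$ and $y$. By (7), the result is at most $\gamma_0e^{1/(4K_1)}\Psi(w)\le\gamma\Psi(w)$. ∎

### B. Proof of Theorem 3

Start with the empty source prefix, of weight one. In each round, ask a question about the current prefix and then append the next source symbol. The weight vector changes from $w$ to $w^b\otimes y$. Use the question of Lemma 2 when $N(w)\ge N_0$, and a constant question otherwise.

Let $V_i$ be the sum of $\Psi(w)$ over all histories after $i$ rounds. The sum of $S(w)$ over those histories is one. After a constant question, $N(w^b\otimes y)\le|\mathcal X|N(w)$. Properties (i) and (iii) therefore give

$$
V_0\le1,\qquad V_{i+1}\le\gamma V_i+(N_0|\mathcal X|)^\rho.
$$

By (5) and (i), $L(k,k)\le K_0V_k$. This proves the first assertion.

Now let $\tau=0$ and $\gamma<1$, so that $V_k$ is bounded in $k$. Ask $t$ more questions in the same way, without appending source symbols. By (ii) and (iii), $\sum_b\Psi(w^b)\le\gamma\Psi(w)$ whenever $N(w)\ge N_0$. A list cannot grow during this phase. At its end,

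$$
\mathbb E\big[N^\rho\mathbf 1\{N\ge N_0\}\big]\le K_0V_k\gamma^t.
$$

We must have $q>0$, since otherwise $\Lambda_{s_{\rm H}}=1$ and $\Gamma\ge1$. Choose $a,a'$ attaining $q$. If fewer than $N_0$ candidates remain, test each in turn for $t$ channel uses. The tested candidate is assigned $a$, and all others are assigned $a'$.

When the true candidate is tested, all others are ruled out with probability at least $1-(1-q)^t$. After at most $N_0t$ further questions,

$$
\mathbb E[N^\rho]\le1+N_0^\rho(1-q)^t+K_0V_k\gamma^t.
$$

This proves the second assertion. ∎

## Appendix D: Proofs of Theorems 4 and 5

### A. Proof of Theorem 4

*Direct Part.* The quantity $L(k,n)$ is nonincreasing in $n$, since constant questions are allowed.

It is also nondecreasing in $k$. To see this, note that $w\mapsto S(w)N(w)^\rho$ is superadditive. For $\tau=0$ this is immediate. For $\tau>0$, the function is a weighted geometric mean of $\|w\|_1$ and $\|w\|_\tau$, so it is concave and homogeneous. Revealing the last source symbol therefore cannot increase the cost. Fixing the last source pair to its best value then gives a strategy for the shorter source.

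Choose positive integers $u,v$ with $u/v>\kappa$, and apply Theorem 3 to $P_{XY}^u$ and $W^v$. For this pair, the source term is $F_s^u$. Product input distributions show that the channel term is at most $\Lambda_s^v$. Thus any $\gamma>e^{v\Theta(u/v)}$ is permitted.

Put $\ell=\lceil k_n/u\rceil$. For large $n$ we have $v\ell\le n$, and hence

$$
L(k_n,n)\le K(\ell+1)\max\{1,\gamma\}^{\ell}.
$$

By (2), $\Theta$ is Lipschitz in $\kappa$. Letting $\gamma\downarrow e^{v\Theta(u/v)}$ and then $u/v\downarrow\kappa$ proves the upper bound.

If $\tau=0$ and $\Theta(\kappa)<0$, choose $u,v$ and $\gamma$ with $\gamma<1$. The number $n-v\ell$ of unused questions grows linearly in $n$. The second assertion of Theorem 3, with $t=\lfloor\sqrt n\rfloor$, gives $L(k_n,n)\to1$.

*Converse Part.* Always $L(k,n)\ge1$. If $H(X|Y)>0$, apply Theorem 2 to each fixed split and take the supremum. If $H(X|Y)=0$, then every $H_s(X|Y)$ is zero, so $\Theta(\kappa)\le0$. ∎

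### B. Proof of Theorem 5

Let $X$ be a uniform bit and $Y$ be constant. Then $H_s(X|Y)=\log2$ for every split, and a questioning strategy is a feedback code with $2^k$ messages. With $R=\kappa\log2$,

$$
\Theta(\kappa)=\rho R-\inf_sE_s(W).
$$

Restricting a code to at least half of its messages cannot enlarge any list, and at most doubles $\mathbb E[N^\rho-1]$. Thus rounding the number of messages to a power of two, in either direction, does not affect achievability.

Theorem 4 shows that $R$ is achievable if $\Theta(\kappa)<0$ and is not achievable if $\Theta(\kappa)>0$. The bound on the number of parts follows from Theorem 1(b). ∎

## Appendix E: Proofs of the Corollaries and Example 1

Write $Z_p(a,a')=\sum_bW(b|a)^pW(b|a')^{1-p}$.

*Corollary 1.* If $q=1$, two inputs have disjoint output supports. Assigning them to two different parts gives $\Lambda_s=0$ whenever $r\ge2$. Only $s_{\rm A}$ contributes to (3). If $q=0$ and $\tau=0$, then $E_{s_{\rm H}}(W)=0$, and the claim follows from (2). ∎

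*Corollary 2.* Part (a) combines Theorem 5 with Theorem 1(b).

For (c), the upper bound comes from $s_{\rm A}$. A split with at least two parts has some $p_j=\alpha_j\beta_j\le1/2$. Take $a,a'$ attaining $q$. Assign $a'$ to that part and $a$ to all the others. Hölder's inequality on the support of $W(\cdot|a')$ gives

$$
\Lambda_s\le Z_{1-p_j}(a,a')\le(1-q)^{1-p_j}\le e^{-Q/2}.
$$

For (b), the choice $p=1$ gives $D_2(W)\le Q$. This settles $q=0$, and (c) settles $q=1$. Otherwise, let $a\ne a'$ attain $q$. By convexity in $p$,

$$
Z_p(a,a')\le\max\{Z_{1/2}(a,a'),e^{-Q}\},\qquad1/2\le p\le1.
$$

Interchanging $a$ and $a'$ covers $p\le1/2$.

Now $e^{-E_0(1)}$ is an average of values of $Z_{1/2}$. For a binary input alphabet, each such value is either $1$ or $Z_{1/2}(a,a')$. Hence $Z_{1/2}(a,a')\le e^{-E_0(1)}\le e^{-E_0(\rho)}$, because $E_0$ is nondecreasing. Therefore $D_2(W)\ge\min\{E_0(\rho),Q\}$, and (b) follows from (a). ∎

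*Example 1.* Every diagonal entry is at least $1-2/d\ge1/2$. In particular, $q=W(1|1)\ge1-2/d$, so $Q\ge\log(d/2)$. Also, $\sum_a\sqrt{W(b|a)}\le3$ for every $b$. The uniform input distribution therefore gives $E_0(1)\ge\log(d/9)$.

For every ordered pair, $Z_{2/3}(a,a')\ge\frac12d^{-2/3}$. This follows from the term $b=2$ when $(a,a')=(1,2)$, and from the term $b=a$ otherwise. Thus $D_2(W)\le\frac23\log d+\log2$, and Corollary 2(a) applies. ∎
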